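# The Donald–Flanigan problem for the infinite families of reflection groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gerstenhaber, Giaquinto and Schaps showed that the dihedral groups and the Weyl groups of types $B_n$ and $D_n$ have split global solutions to the Donald–Flanigan problem. We give a short proof in which each deformation is written down in one step, by generators and relations, and is shown to split by counting simple modules. For $B_n$ it is a Hecke algebra with one eigenvalue equal to zero. For $D_n$ it is the even part of a Hecke algebra in which a parameter has been replaced by a central element. The latter construction also closes a gap at the prime 2 in the original argument.

## 1. Introduction: Deforming in one step

This note gives a new proof of the main theorem of [GGS]: *every dihedral group has a split global solution to the Donald–Flanigan problem over a finite integral extension of $\mathbb Z$, and the Weyl groups $B_n$ and $D_n$ have one over $\mathbb Z$ itself.*

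Donald and Flanigan [DF] asked whether a modular group algebra can always be deformed to a separable algebra, and showed that it can when the group is abelian. The quaternion group was for a time believed to be a counterexample, but Barnea and Ginosar [BG] found a separable deformation for it. Gerstenhaber and Schaps [GS] introduced global solutions, which deform the integral group ring and work at all primes at once. They proved that the Hecke algebra is one for $S_n$, and observed that for dihedral groups the Hecke algebra must itself be deformed. Dihedral groups are also treated in [ES], [PS] and [Gi].

The route taken in [GGS] is to deform the group algebra of an abelian normal subgroup and then decompose the result by a structure theory for smash and wreath products. The isotropy groups that arise are determined and deformed in their turn by means of [GS], and finally the successive deformations are merged. We need none of these steps. In the Hecke algebra of type $B_n$, with $q=1+t$, we change only the quadratic relation for the special generator $T_0$. For $B_n$ we impose
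$$T_0^2=(1+q^2)\,T_0 .$$
For $D_n$ we impose
$$T_0^2=tL\,T_0+1,$$
where $L$ is the central sum of the Jucys–Murphy elements, and take the even part. About Hecke algebras we assume only the standard basis, the standard trace, and the fact that Hoefsmit's matrices satisfy the defining relations. The theorem for $S_n$ comes out along the way.

The statements in [GGS] also name a ring $\mathbb Z_{q,n}$ over which the deformed algebra splits. For $B_n$ we obtain exactly this ring. For $D_n$ the family constructed there has $1+q^2$ in its denominators, so it deforms the group ring only after 2 has been inverted. In §8 we show that this defect cannot be removed by that method, and we recover what the construction does yield over $\mathbb Z_{q,n}$. Our family deforms $\mathbb ZD_n$ itself, but splits over a different localization. We do not claim that a deformation of $\mathbb ZD_n$ splitting over $\mathbb Z_{q,n}$ exists.

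The proof occupies §§2–6. The short §7 on wreath products is not needed for it.

## 2. Split global solutions

Let $\mathcal O\subset\mathbb C$ be a finite integral extension of $\mathbb Z$. A *deformation* of $\mathcal OG$ is an $\mathcal O[[t]]$-algebra $A$, free of finite rank, with $A/tA\cong\mathcal OG$. Call a power series *primitive* if it is non-zero modulo every maximal ideal of $\mathcal O$. Throughout, $R$ denotes $\mathcal O[[t]]$ with the primitive series inverted.

The deformation $A$ is a *split global solution* if $R\otimes A$ is a direct sum of matrix algebras over $R$. Only finitely many denominators are involved, so it is then enough to invert a single primitive series. Reduction modulo any maximal ideal $\mathfrak p$ of $\mathcal O$ gives a deformation of $(\mathcal O/\mathfrak p)G$ which splits over $(\mathcal O/\mathfrak p)((t))$, with blocks independent of $\mathfrak p$.

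When $\mathcal O=\mathbb Z$, every element of $R$ is an integer times a unit, so $R$ is a principal ideal domain. Put
$$q=1+t,\qquad i_{q^2}=\frac{q^{2i}-1}{q^2-1},\qquad n_{q^2}!=\prod_{i=1}^n i_{q^2},\qquad \mathbb Z_{q,n}=\mathbb Z[q^{\pm1},1/n_{q^2}!].$$
For $i\neq0$ the series $q^i-1$ is primitive. In particular $\mathbb Z_{q,n}\subset R$.

**Lemma A.** *Let $A$ be an algebra over a commutative ring $k$, spanned by $N$ elements. Let $V_1,\dots,V_r$ be $A$-modules, free over $k$, the squares of whose ranks add up to $N$. Suppose that for every morphism from $k$ to an algebraically closed field $F$, the $F\otimes V_i$ are simple and pairwise non-isomorphic. Then the $N$ elements are a basis, and $A\cong\bigoplus\operatorname{End}_kV_i$.*

*Proof.* The composite $k^N\twoheadrightarrow A\to\bigoplus\operatorname{End}_kV_i$ is given by a square matrix. By the density theorem it is onto over every $F$. Its determinant therefore lies in no maximal ideal. ∎

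## 3. Dihedral groups

Let $G$ be dihedral of order $2m$, with Coxeter generators $s,s'$. Take $\mathcal O=\mathbb Z[2\cos(2\pi/m)]$ and put
$$r=\lfloor (m-1)/2\rfloor,\qquad u=2+t,\qquad \gamma_j=2+2\cos(2\pi j/m)+t^{j+2}\quad(1\le j\le r).$$
The polynomials $u$, $\gamma_j$, $\gamma_j-u^2$ and $\gamma_i-\gamma_j$ ($i\ne j$) have leading coefficient $\pm1$, so they are units of $R$. Let $A$ be the $\mathcal O[[t]]$-algebra with generators $x,y$ and relations
$$x^2=ux,\qquad y^2=uy,\qquad (z-\gamma_1)\cdots(z-\gamma_r)\,w=0 .$$
Here $z=(x+y-u)^2$, while $w=x-y$ for odd $m$ and $w=xy-yx$ for even $m$.

The first two relations reduce every word to a multiple of an alternating one. The third says that the two alternating words of length $m$ agree modulo shorter words, and hence that every longer word can be shortened. So $A$ is spanned by $2m$ words.

There are modules of rank one in which $x,y\in\{0,u\}$, subject to $x=y$ if $m$ is odd. For each $j$ there is a module of rank two given by
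$$x=\begin{pmatrix}u&\gamma_j\\0&0\end{pmatrix},\qquad y=\begin{pmatrix}0&0\\1&u\end{pmatrix}.$$
On it $z=\gamma_j$ and $\det(xy-yx)=\gamma_j(u^2-\gamma_j)$. Over any field to which $R$ maps, these two matrices therefore have no common eigenvector, and all the modules listed are simple and distinct. The squares of their ranks add up to $2m$. By Lemma A the algebra $R\otimes A$ is split and the $2m$ words are independent, so $A$ is free.

At $t=0$ the elements $x=1+s$ and $y=1+s'$ of $\mathcal OG$ satisfy the relations. Indeed, $w$ vanishes in the one-dimensional complex representations of $G$, and $z=2+ss'+s's$ takes the value $\gamma_j(0)$ in the $j$th two-dimensional one. Thus $A/tA$ maps onto $\mathcal OG$. Both are free of rank $2m$, so they are isomorphic. This proves

**Theorem 1.** *The dihedral group of order $2m$ has a split global solution over $\mathbb Z[2\cos(2\pi/m)]$.* ∎

## 4. Hoefsmit's matrices

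Let $k$ be a commutative ring with elements $a,b$ and a unit $q$. The Hecke algebra $H(a,b)$ of type $B_n$ has generators $T_0,\dots,T_{n-1}$ corresponding to the Coxeter generators $s_0,\dots,s_{n-1}$, where $s_0$ is the sign change. They satisfy the braid relations of $B_n$ and
$$T_0^2=aT_0+b,\qquad T_i^2=(q-q^{-1})T_i+1\quad(i\ge1).$$
Put $L_1=T_0$, $L_{i+1}=T_iL_iT_i$ and $L=L_1+\dots+L_n$.

A *shape* is an ordered pair $(\lambda,\mu)$ of Young diagrams with $n$ boxes in all. A *tableau* is a filling of a shape by $1,\dots,n$ which increases along rows and columns. The *content* of a box is its column number minus its row number. Given a tableau $P$ and parameters $Q_1,Q_2$, let $c_i$ be the content of the box containing $i$. Set $x_i=Q_1q^{2c_i}$ if that box is in $\lambda$, and $x_i=Q_2q^{2c_i}$ if it is in $\mu$. Let $s_iP$ be $P$ with $i$ and $i+1$ exchanged, or zero if the result is not a tableau.

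We use three classical facts.

1. The products $T_w$ ($w\in B_n$) along reduced words are well defined and form a basis of $H(a,b)$. See [Hu, §7.1] or [GP, §4.4].

2. If $b=1$, let $\tau(h)$ be the coefficient of the unit in $h$. Then $\tau(T_vT_w)$ is $1$ if $vw=1$ and $0$ otherwise, so $\tau$ is a trace. See [GP, §8.1].

3. Let $k=\mathbb Q(q,Q_1,Q_2)$, $a=Q_1+Q_2$ and $b=-Q_1Q_2$. The space $V_{\lambda\mu}$ whose basis is the set of tableaux of shape $(\lambda,\mu)$ is an $H(a,b)$-module with
$$L_iP=x_iP,\qquad T_iP=\alpha P+(\alpha+q^{-1})\,s_iP,\qquad \alpha=\frac{(q-q^{-1})\,x_{i+1}}{x_{i+1}-x_i}\qquad(i\ge1).\tag{1}$$
This is due to Hoefsmit [Ho]. See also [AK] and, for this normalization, [RR, §3].

Over a field, the next lemma is one direction of the semisimplicity criterion of Dipper–James [DJ] and Ariki [A]. We give the usual branching argument in full, since we shall need the case $Q_2=0$.

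**Lemma B.** *Let $Q_1,Q_2\in k$. Suppose that $n_{q^2}!$ and all $Q_1-q^{2d}Q_2$ with $|d|<n$ are units. Then the $V_{\lambda\mu}$ are defined over $k$. They are simple and pairwise non-isomorphic over every field to which $k$ maps, and*
$$H(Q_1+Q_2,-Q_1Q_2)\cong\bigoplus\operatorname{End}_kV_{\lambda\mu}.$$

*Proof.* Put $d=c_{i+1}-c_i$. If $i$ and $i+1$ lie in the same diagram, then $0<|d|<n$ and
$$\alpha+q^{-1}=q^{-1}(d+1)_{q^2}/d_{q^2},$$
where $d\neq-1$ if $s_iP\ne0$. If they lie in different diagrams, then $|d|\le n-2$ and
$$\alpha+q^{-1}=q^{-1}(q^2x_{i+1}-x_i)/(x_{i+1}-x_i).$$
So the matrices (1), and with them the relations, specialize to $k$. Moreover the coefficient of a non-zero $s_iP$ is always a unit.

Now work over a field and use induction on $n$. The case $n=1$ holds because $Q_1\ne Q_2$. Under $T_0,\dots,T_{n-2}$ the module $V_{\lambda\mu}$ is a direct sum of distinct simple modules, one for each box in which $n$ can stand. Given two such boxes, some tableau has $n$ in the first and $n-1$ in the second, and $T_{n-1}$ then links the first summand to the second. Hence $V_{\lambda\mu}$ is simple.

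The summands also determine the shape. If there are several, it is the union of their shapes. If there is only one, the shape is a single rectangle, and for $n\geq3$ this is determined by what remains when its corner is removed. For $n=2$ the row and the column are distinguished by $T_1$, which acts on them as $q$ and $-q^{-1}$.

Finally, the squares of the ranks add up to $\sum_m\binom nm^2m!\,(n-m)!=2^nn!$, so Lemma A applies. ∎

For a diagram $\lambda$ let $f_\lambda$ be the sum of $q^{2c}$ over the contents $c$ of its boxes. By (1),
$$L\ \text{ acts on }V_{\lambda\mu}\text{ as the scalar }\ Q_1f_\lambda+Q_2f_\mu .\tag{2}$$
By Lemma B, then, $L$ is central when $q,a,b$ are indeterminates. By specialization it is central in every $H(a,b)$.

## 5. Weyl groups of type $B_n$

Let $n\geq2$, and take $Q_1=1+q^2$ and $Q_2=0$. (A zero eigenvalue also occurs in the study of the $q$-rook monoid; cf. [HR].)

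At $q=1$ the quadratic relations become $(T_0-1)^2=1$ and $T_i^2=1$. The braid relations involving $T_0$ then say only that it commutes with $T_1T_0T_1$ and with $T_2,\dots,T_{n-1}$. This condition is unchanged when $T_0$ is replaced by $T_0-1$. So at $q=1$ the algebra is $\mathbb ZB_n$, with $s_0=T_0-1$.

Every $Q_1-q^{2d}Q_2$ equals $2_{q^2}$, so Lemma B gives

**Theorem 2.** *The algebra $H(1+q^2,0)$ is a split global solution for $B_n$ over $\mathbb Z$. It is defined over $\mathbb Z[q^{\pm1}]$ and becomes a direct sum of matrix algebras over $\mathbb Z_{q,n}$.* ∎

Factoring out the ideal generated by $T_0$ leaves the Hecke algebra of $S_n$, and keeps just the blocks with $\lambda=\emptyset$. This recovers the theorem of [GS].

## 6. Weyl groups of type $D_n$

The group $D_n$ consists of the elements of $B_n$ whose words contain $s_0$ an even number of times. We would like to take the even part of a deformation of $\mathbb ZB_n$. But the relation $T_0^2=aT_0+1$ respects parity only if $a$ is odd, and no non-zero scalar is odd. The central element $L$ is odd, so we use a multiple of it for $a$.

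Let $a$ be an indeterminate, form $H(a,1)$ over $\mathbb Z[[t]][a]$, and set
$$C=H(a,1)/(a-tL).$$
Declare $a$ and $T_0$ odd, and the other $T_i$ even. All the relations are homogeneous, so $C$ is graded by $\mathbb Z/2$. Let $A$ be its even part.

**Lemma C.** *The algebra $A$ is a deformation of $\mathbb ZD_n$, with basis $T_w$, $w\in D_n$.*

*Proof.* Each $L_i$ contains $T_0$ just once. Hence left multiplication by $L$ on the basis $T_w$ of $H(a,1)$ has matrix $M_0+aM_1$, where $M_0$ and $M_1$ have entries in $\mathbb Z[[t]]$. The central element $a-tL$ therefore has matrix
$$(a-N)(1-tM_1),\qquad N=tM_0(1-tM_1)^{-1}.$$
The second factor is invertible, so $C$ is the cokernel of $a-N$. By division with remainder, this is free over $\mathbb Z[[t]]$ on the $T_w$, $w\in B_n$. Setting $t=0$ makes $q=1$ and $a=0$, so $C/tC=\mathbb ZB_n$. Now take even parts. ∎

To find modules for $C$, put $Q_1=Q$ and $Q_2=-Q^{-1}$. By (2), the relation $a=tL$ holds on $V_{\lambda\mu}$ when $Q-Q^{-1}=t(Qf_\lambda-Q^{-1}f_\mu)$, that is, when
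$$Q^2=\rho,\qquad\text{where}\quad \rho=\rho_{\lambda\mu}=\frac{1-tf_\mu}{1-tf_\lambda}.$$
Thus each shape selects its own value of the parameter.

**Lemma D.** *If $\lambda\ne\mu$, then $\rho-1$ and all $\rho+q^{2d}$ ($d\in\mathbb Z$) are units of $R$.*

*Proof.* Summing along rows gives
$$(q^2-1)(f_\lambda-f_\mu)=\sum_{j=1}^n\left(q^{2(\lambda_j-j+1)}-q^{2(\mu_j-j+1)}\right).$$
The sequences $\lambda_j-j$ and $\mu_j-j$ are strictly decreasing and different. The right side is therefore a non-zero Laurent polynomial in $q$ with coefficients $0,\pm1$. So $f_\lambda-f_\mu$ is primitive, and $\rho-1=t(f_\lambda-f_\mu)/(1-tf_\lambda)$ is a unit.

The numerator of $\rho+q^{2d}$ is
$$(1+q^{2d})-t\,(f_\mu+q^{2d}f_\lambda).$$
Its constant term is 2, so no odd prime divides it. Modulo 2 we have $q^2=1+t^2$, so the first summand involves only even powers of $t$ and the second only odd ones. Both vanish only if $d=0$ and $f_\lambda\equiv f_\mu$, which we have just excluded. ∎

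For $\lambda\ne\mu$, Lemmas B and D make $V_{\lambda\mu}$ a $C$-module over $R[Q]/(Q^2-\rho)$. The matrices of $T_1,\dots,T_{n-1}$ involve $Q$ only through $Q_1/Q_2=-\rho$, and that of $T_0$ is $Q$ times a matrix over $R$. Hence $A$ preserves the $R$-span of the tableaux. Call this $A$-module $U_{\lambda\mu}$.

Exchanging the two diagrams while replacing $Q$ by $-Q^{-1}$ leaves every $x_i$ unchanged. So $U_{\mu\lambda}\cong U_{\lambda\mu}$.

**Lemma E.** *Over any algebraically closed field $F$ to which $R$ maps, the modules $U_{\lambda\mu}$, taken for unordered pairs with $\lambda\ne\mu$, are simple and pairwise non-isomorphic. On each, the element $a^2\in A$ acts as a non-zero scalar.*

*Proof.* The scalar is $\rho-2+\rho^{-1}=(\rho-1)^2/\rho$, which is non-zero by Lemma D. Choose a square root $Q\in F$ of $\rho$. The algebra $A$ contains $aT_0,T_1,\dots,T_{n-1}$, and $a$ acts as a non-zero scalar. So an $A$-submodule is a submodule for the Hecke algebra, and Lemma B gives simplicity.

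Suppose that two of the modules are isomorphic. Comparing the values of $a^2$ gives $\rho'=\rho^{\pm1}$ in $F$. After reversing one pair if necessary, we may assume that $\rho'=\rho$ and use the same $Q$ for both. The isomorphism then commutes with $T_0$ as well, and by Lemma B the shapes are equal. ∎

When $n=2r$ there remain the middle shapes $(\lambda,\lambda)$. Here $\rho=1$, so we take $Q_1=1$, $Q_2=-1$ and $a=0$. The matrices (1) now have 2 in their denominators, and we form $V_{\lambda\lambda}$ over the fraction field $K$ of $R$.

Exchanging the two halves of a tableau changes the sign of every $x_i$. This involution of $V_{\lambda\lambda}$ therefore commutes with $T_1,\dots,T_{n-1}$ and anticommutes with $T_0$. Its two eigenspaces are stable under $A$ and are interchanged by $T_0$. Choose in each an $A$-stable $R$-lattice $U_\lambda^\pm$. These lattices are free because $R$ is principal.

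The following lemma combines Murphy's interpolation idempotents with the classical argument for blocks of defect zero.

**Lemma F.** *The map $R\otimes A\to\bigoplus_{\lambda,\pm}\operatorname{End}_RU_\lambda^\pm$ is onto.*

*Proof.* Let $H$ be $H(0,1)$ over $R$. By Lemma B, $K\otimes H$ is the sum of the endomorphism algebras of the modules of all shapes. On the summand $\operatorname{End}V_{\lambda\lambda}$ the trace $\tau$ equals $\omega\operatorname{tr}$ for some $\omega\in K$. We first show that $\omega\in R$.

List the contents of $\lambda$ in the order given by some standard filling, and let $e_1,\dots,e_n$ be this list with each entry written twice in succession. The element
$$E=\prod_{i=1}^n\ \prod_{|d|<n,\ d\ne e_i}\frac{L_i^2-q^{4d}}{q^{4e_i}-q^{4d}}$$
lies in $H$. It fixes the tableaux in which $c_i=e_i$ for all $i$, and kills all others, of every shape.

A diagram has at most one addable box of a given content, and has none just after such a box has been added. So in a fixed tableau the entries $2j-1$ and $2j$ occupy the two copies of the $j$th box of $\lambda$, in either order. There are $2^r$ such tableaux, all of shape $(\lambda,\lambda)$.

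At each of them $x_{2j}=-x_{2j-1}$, so by (1) the diagonal entry of $T_1T_3\cdots T_{n-1}$ is $((q-q^{-1})/2)^r$. The powers of 2 cancel in the trace, and
$$\omega\,(q-q^{-1})^r=\tau(E\,T_1T_3\cdots T_{n-1})\in R .$$
Since $q-q^{-1}$ is a unit, $\omega\in R$.

Now let $\phi$ be an endomorphism of $U_\lambda^+$ or of $U_\lambda^-$. Extend it by zero on the other eigenspace and on all other shapes, and regard it as an element of $K\otimes H$. Its coefficient of $T_w$ is
$$\tau(\phi T_{w^{-1}})=\omega\operatorname{tr}(\phi T_{w^{-1}}).$$
For $w\notin D_n$ this is zero, because $T_{w^{-1}}$ interchanges the eigenspaces. For $w\in D_n$ it lies in $R$, because $T_{w^{-1}}$ preserves the lattice. The same combination of the $T_w$, formed in $R\otimes A$, maps to $\phi$. ∎

The $U_\lambda^\pm$ are thus simple and distinct over every field to which $R$ maps. They differ from the modules of Lemma E because $a^2$ kills them.

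In the sum of the squares of the ranks, the two shapes $(\lambda,\mu)$ and $(\mu,\lambda)$ now count once, and a middle shape with $d$ tableaux contributes $2(d/2)^2=d^2/2$. The sum is therefore half of $2^nn!$, which is the rank of $A$. Lemma A gives

**Theorem 3.** *The even part of $H(a,1)/(a-tL)$ is a split global solution for $D_n$ over $\mathbb Z$.* ∎

The rational group algebras can be read off from Theorems 2 and 3. Let $W$ be $B_n$ or $D_n$. The separable algebra $\mathbb QW$ is rigid, so over $\mathbb Q[[t]]$ our deformation is trivial, and $\mathbb Q((t))W$ is split. A finite-dimensional division algebra over $\mathbb Q$ remains a division algebra over $\mathbb Q((t))$. Hence $\mathbb QW$ is itself split, with blocks of the sizes found above, and every complex representation of $W$ is rational.

## 7. Wreath products

For completeness we add the result on wreath products [GGS, Theorems 6, 7, 10]. The idea is theirs, shortened here by the use of groupoids.

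**Theorem 4.** *Let a finite group $G$ act on $\{1,\dots,n\}$. Suppose that a finite group $\Gamma$, and the isotropy groups $G_I$ of all multiindices $I=(i_1,\dots,i_n)$, have split global solutions over $\mathcal O$. Then so does $\Gamma\wr G$.*

*Proof.* If $A$ is the solution for $\Gamma$, then $B=A^{\otimes n}\rtimes G$ deforms $\mathcal O[\Gamma\wr G]$. Consider the elements $(e_1\otimes\dots\otimes e_n)g$, where the $e_i$ are matrix units of $R\otimes A$ and $g\in G$. They form a basis of $R\otimes B$, and they multiply like the arrows of a groupoid whose vertex groups are among the $G_I$. Hence $R\otimes B$ is a sum of algebras $M_d(RG_I)$.

Let $f$ be a primitive common denominator for the transition matrices, in both directions, between this basis and a basis of $B$. Replace the multiplication of each $RG_I$ by that of its solution, with $tf^3$ substituted for $t$. The substitution preserves primitivity, so the new algebra is split. In the basis of $B$, the structure constants have changed by elements of $t\mathcal O[[t]]$. They therefore still define a deformation of $\mathcal O[\Gamma\wr G]$. ∎

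A cyclic group of order $m$ has the solution $\prod_{j=1}^m(x-\zeta^j-t^j)=0$, where $\zeta=e^{2\pi i/m}$, and tensor products take care of direct products. So for suitable $\mathcal O$ the hypothesis on the $G_I$ holds when $G$ is $S_n$, abelian or dihedral.

## 8. The prime 2 in type $D_n$

Write $D_n=X\rtimes S_n$, where $X$ is the group of even sign changes. In [GGS, §11] the group algebra of $X$ is deformed together with the action of $S_n$. The generic fibre is the permutation module on the character group $X^*$. The matrix displayed there for this action has the entry
$$\frac{2q}{1+q^2}=1-\frac{t^2}{2}+\cdots,$$
which is not in $\mathbb Z[[t]]$. The authors note the resulting discrepancy modulo 2, and for $n=3$ they remove it by a conjugation.

For $n=4$ it cannot be removed. Suppose that $M$ is an $\mathbb F_2[[t]]S_4$-lattice such that $M/tM\cong\mathbb F_2X$ and $M[1/t]$ is the permutation module on $X^*$. Every subgroup $\Gamma$ of $S_4$ has as many orbits on $X$ as on $X^*$. So the injection $M^\Gamma/tM^\Gamma\to(\mathbb F_2X)^\Gamma$ is a bijection, and fixed vectors lift. Lifting one point of each orbit and applying Nakayama's lemma shows that $M$ is the permutation module on $X$. But the normal four-group of $S_4$ has a regular orbit on $X^*$ and none on $X$. The sum of its elements then kills $M$ and does not kill $M[1/t]$, which is absurd.

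What that construction yields over $\mathbb Z_{q,n}$ is a split algebra whose fibre at $q=1$ is $\mathbb Z[1/n!]D_n$. This also follows from §6. The ring $\mathbb Z[1/n!]D_n$ is a maximal order in the split algebra $\mathbb QD_n$ over a principal ideal domain, so it is a sum of matrix rings, and one may extend coefficients to $\mathbb Z_{q,n}$.

It remains to decide whether some deformation of $\mathbb ZD_n$ itself splits over $\mathbb Z_{q,n}$. One may also ask whether replacing parameters by central elements helps with any of the six exceptional reflection groups.
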